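\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{\textbf{The price of blinding in sample size re-estimation for crossover trials balanced for period}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Blinded sample size re-estimation aims to give a trial the error-rates and the size it would have had if the variance were known. We determine how closely this aim can be met. The price of blinding is defined as the smallest worst-case expected number of additional patients, over all blinded sequential stopping rules and all final tests that guarantee the type-I error-rates and the power. Let $n$ be the known-variance sample size. For two treatments under simple randomisation, we prove that the price is asymptotic to
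\[ \tfrac34\left\{\tfrac32(1+z_{1-\alpha}z_{1-\beta})\right\}^{1/3}n^{2/3}, \]
and that a linear kurtosis correction of the one-sample variance attains it. For complete-block designs with more treatments the price lies, up to logarithmic factors, between $n^{2/3}$ and $n^{3/4}$. Every single Latin square has the smaller exponent, whilst the design using all orderings of four or more treatments has the larger. Following randomisation in blocks of length $\ell$, we give a blinded procedure with guaranteed familywise error-rate and power that needs only $O(\ell)$ additional patients, for any connected period-balanced design and all parameter values. For two treatments this dependence on $\ell$ is optimal up to $\ell=n^{2/3}$.

\section{Introduction}

In a crossover trial each patient receives several treatments in turn, so the number of patients needed is governed mainly by the within person variance. This variance is seldom known when the protocol is written. The usual remedy, which goes back to Stein (1945) and to Wittes and Brittain (1990), is to estimate it during the trial. When all of the data can be inspected, this costs very little. Simons (1968) showed, for interval estimation of a normal mean, that a bounded expected number of extra observations compensates completely for not knowing the variance.

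In a confirmatory trial, however, the allocations are normally hidden until the end. The standard blinded procedure uses the one-sample variance of the pooled responses (Gould and Shih, 1992; Kieser and Friede, 2003). Its effect on the type-I error-rate is small, though not zero (Glimm and L\"auter, 2013), but it mistakes treatment differences for noise. Gould and Shih (1992) tried to separate the two by fitting a normal mixture, an approach criticised by Friede and Kieser (2002). Xing and Ganju (2005) instead used the totals of randomisation blocks, and Friede and Kieser (2013) compared the resulting trade-off between bias and variance.

Golkowski et al.\ (2014) brought blinded re-estimation to the AB/BA design, and Grayling, Mander and Wason (2018) to multi-treatment designs balanced for period. In the simulations of the latter, blinded and unblinded procedures often behaved alike. Yet their estimators for simple randomisation led to over-recruitment when the effects were larger than planned, whereas their estimator for block randomisation did not. Theory has followed for particular rules. Xu and Friede (2025) proved that continuous monitoring of the one-sample variance (Friede and Miller, 2012) asymptotically multiplies the sample size by $1+\Delta^2/(4\sigma^2)$, where $\Delta$ is the true difference between two arms. Xu, Li and Friede (2026) gave first-order asymptotics for a general class of blinded estimators, and Maeda, Hattori and Friede (2026) used a confidence limit to protect an approximation to the power. We know of no lower bound that applies to every blinded rule. It has therefore been unclear whether over-recruitment is a defect of the available estimators or a consequence of blinding itself.

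In this article we show that the answer depends on the randomisation scheme. Under simple randomisation an unbounded excess is unavoidable. We find its exact asymptotic value for two treatments, and its exponent for the principal multi-treatment designs. Under block randomisation the excess can be kept bounded, with no approximation in the error-rates.

Several of our tools are borrowed. Moment matching is the standard way to quantify the difficulty of Gaussian mixtures (Wu and Yang, 2020), including mixtures of permuted copies of one vector (Bandeira, Niles-Weed and Rigollet, 2020). We compare expectations by the inequality of Chapman and Robbins (1951), as Derumigny and Schmidt-Hieber (2023) do for the bias-variance trade-off. Our block procedure combines the estimator of Xing and Ganju with Stein's test and with multi-stage sampling in the manner of Hall (1981). The main new step is to convert level and power requirements on an arbitrary blinded procedure into a constraint on the mean and variance of its sample size.

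Section 2 gives the procedures and the theorems. Section 3 applies them to some examples, and Section 4 discusses their scope. All proofs are in the Appendix.

\section{Methods}

\subsection{Hypotheses, notation, and analysis}

There are $D$ treatments, $d=0,\dots,D-1$, with $0$ the control, and $K$ sequences of $P$ periods. Let $A_i$ be the $P\times D$ incidence matrix of the sequence given to patient $i$. Given the allocations, the response vectors are independent, with
\begin{equation}\label{model}
\boldsymbol y_i\sim N(\mu+A_i\tau,\ \sigma^2I+\sigma_b^2J).
\end{equation}
Here $\mu$ contains the intercept and period effects, $J$ is a matrix of ones, and the treatment effects satisfy $\sum_d\tau_d=0$. We assume that the design is \emph{balanced for period}, so each treatment occurs equally often in each period. We also assume that it is \emph{connected}, so all treatment contrasts are estimable within patients. It is \emph{complete-block} if each sequence contains each treatment once.

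Under \emph{simple randomisation} the sequences are drawn independently and uniformly. Under \emph{block randomisation} each consecutive block of $\ell$ patients uses every sequence $\ell/K$ times, in any order that does not depend on the responses. The blocks are \emph{permuted} if these orders are independent and uniformly random.

We test $H_{0d}:\tau_d\le\tau_0$ for $d\ge1$. Fix $\alpha,\beta\in(0,1/2)$ and a clinically relevant difference $\delta>0$. With known variances and $N$ equally allocated patients, the generalised least squares estimate of $\tau_d-\tau_0$ has variance $\sigma^2V_d/N$, say. The test of Dunnett (1955) with familywise error-rate (FWER) $\alpha$ compares each standardised estimate with a critical value $z_1=z_{1-\alpha_*}$. Put $z_2=z_{1-\beta}$ and $\omega=z_1+z_2$. Power $1-\beta$ for $H_{01}$ then requires
\[ n_*=\sigma^2V_1\omega^2/\delta^2 \]
patients. For complete-block designs $V_d=2$ and $\alpha_*$ does not depend on the variances, so we write $n_*=n_*(\sigma)$.

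A \emph{blinded procedure} consists of a stopping time $N$ for the sequence $\boldsymbol y_1,\boldsymbol y_2,\dots$ and of arbitrary tests based on the unblinded data of the first $N$ patients. It may use external randomisation, and it knows the randomisation scheme, including any block boundaries. It is \emph{valid} if it keeps the guarantees of the known-variance design. That is, at every parameter value:
\begin{itemize}
\item[(V1)] the FWER is at most $\alpha$;
\item[(V2)] if $H_{01}$ is true, it is rejected with probability at most $\alpha_*$;
\item[(V3)] if $\tau_1-\tau_0\ge\delta$, then $H_{01}$ is rejected with probability at least $1-\beta$.
\end{itemize}
For $D=2$, (V1) and (V2) coincide. For $D\ge3$, (V2) prevents a procedure from saving patients simply by spending all of $\alpha$ on $H_{01}$.

Fix $0<\sigma_-<\sigma_+$ and $\tau_+>0$. Let $\mathcal P$ be the set of parameters with $\sigma_-\le\sigma\le\sigma_+$ and Euclidean norm $|\tau|\le\tau_+$. The \emph{price of blinding} is
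\[ R=\inf_{\text{valid blinded procedures}}\ \sup_{\mathcal P}\ \{\E(N)-n_*\}. \]
For complete-block designs we put $n=n_*(\sigma_+)$ and let $\delta\to0$, so that $n\to\infty$.

Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and set
\[ \lambda=\phi(z_2)/\phi(z_1),\qquad q=(1+z_1z_2)/4. \]
The lower bounds assume that
\begin{equation}\label{cond}
\alpha_*\le\beta,\qquad \beta+\lambda\alpha_*+\omega\phi(z_2)/2<1.
\end{equation}
Since $\alpha_*\le\phi(z_1)/z_1$, this holds whenever $\alpha_*\le\beta\le0.2$ and $z_1\le4$. If the second inequality were reversed, $n_*$ would be the wrong benchmark. A known-variance test of $H_{01}$ could then beat it by occasionally cancelling the trial at random.

\subsection{Two treatments following simple randomisation}

For a complete-block design, let $\mathbb S$ be the space of vectors in $\mathbb R^D$ that sum to zero, of dimension $p=D-1$. Projecting $\boldsymbol y_i$ and $\mu$ onto $\mathbb S$ gives
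\begin{equation}\label{contr}
Y_i=\mu+A_i\tau+\sigma\varepsilon_i,
\end{equation}
where $\varepsilon_i$ is standard normal on $\mathbb S$. The one-sample, or lumped, variance estimates $\sigma_L^2=\sigma^2+|\tau|^2/p$. We call $\theta=1-\sigma^2/\sigma_L^2$ the signal fraction.

For $D=2$, the $Y_i$ are scalar and have excess kurtosis $-2\theta^2$. Fix a small $\eta>0$ and proceed as follows.
\begin{enumerate}
\item From the first $\lceil\sqrt n\,\rceil$ patients compute the moment estimate of Lemma \ref{est}, and truncate it to obtain $\tilde\sigma\in[\sigma_-,\sigma_+]$. These patients are not used again. Put
\[ m=\lfloor(1-3\eta)n_*(\tilde\sigma)\rfloor,\qquad \theta_m=(6q/m)^{1/3},\qquad v=\theta_m/(4q), \]
and let $c_1=(q+4\eta/\omega)v$ and $c_2=(z_1z_2^2/8+\eta)v$.
\item From the next $m$ patients compute the sample variance $\hat\sigma_L^2$ and the sample excess kurtosis $\hat\kappa$. With $U=\hat\kappa/(4\theta_m)$, recruit until the number available for analysis is
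\begin{equation}\label{rule}
\left\lceil\max\left\{(1+\eta)m,\ n_*(\hat\sigma_L)(1+U+c_1)\right\}\right\rceil .
\end{equation}
\item Reject $H_{01}$ if the usual $t$ statistic exceeds $z_1+z_2\bar U/2+c_2$, where $\bar U$ is $U$ truncated to $[-1,1]$.
\end{enumerate}

\begin{theorem}\label{t1}
For the AB/BA design under simple randomisation, and assuming \eqref{cond},
\[ \lim_{n\to\infty}\frac{R}{n^{2/3}}=\frac34(6q)^{1/3}=\frac34\left\{\frac{3(1+z_1z_2)}{2}\right\}^{1/3}. \]
The procedure above is valid for all sufficiently small $\delta$, and attains this limit within a factor $1+O(\eta)$.
\end{theorem}

The constant has two parts. The correction $U$ reduces the relative bias of the sample size from about $\theta$ to about $\theta-\theta^2/(2\theta_m)$, which is at most $\theta_m/2$. It also adds noise of variance $v$, and restoring the power costs a further $qv=\theta_m/4$. The theorem says that no other use of the blinded data does better, even with continuous monitoring and a different final test.

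The exponent is not that of the estimation problem. In a two-component normal mixture the variance can be estimated only at rate $n^{-1/4}$ (Wu and Yang, 2020), which would suggest an excess of $n^{3/4}$. The price is lower because noise in the sample size is paid for through its variance, whereas bias is paid for in full.

\subsection{Several treatments following simple randomisation}

With more treatments, the power for $H_{01}$ must be maintained whatever the effects of the others may be. The price then depends on the sequences. Below, $c$ and $C$ are positive constants that do not depend on $\delta$.

\begin{theorem}\label{t2}
Consider a complete-block design with $D\ge3$ under simple randomisation, and assume \eqref{cond}. The following hold for all sufficiently large $n$.
\begin{itemize}
\item[(a)] For every such design, $c\,n^{2/3}/(\log n)^2\le R\le C\,n^{3/4}$.
\item[(b)] If the design is a single Latin square, then $R\le C\,n^{2/3}$.
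\item[(c)] Suppose that $D\ge4$, and that the ordered pair of periods in which treatments 2 and 3 are given is uniformly distributed over the $D(D-1)$ possibilities. Then $R\ge c\,n^{3/4}/(\log n)^2$.
\end{itemize}
The upper bounds are attained with one interim analysis.
\end{theorem}

Part (b) includes the Williams squares for even $D$. Part (c) includes the design with all $D!$ sequences. It also includes the complete set of mutually orthogonal Latin squares $j\mapsto aj+b$, $a\ne0$, over a field with $D$ elements. These highly balanced designs are thus the most expensive, because they hide some treatment effects from the third moments of the blinded data as well as from the second.

The cost is due to blinding. If the allocations are visible, the procedure in Appendix C.2 can use the residual mean square, and its excess falls to $O(\sqrt n\log n)$ for every $D\ge2$.

\subsection{Re-estimation following block randomisation}

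We now allow any connected period-balanced design. Then $V_d$ and $z_1$ are functions of $\rho=\sigma^2/(\sigma^2+P\sigma_b^2)$. The totals of the $\boldsymbol y_i$ over successive blocks are independent $N\{\ell\mu,\ell(\sigma^2I+\sigma_b^2J)\}$ vectors, whatever the treatment effects. From $f+1$ totals, a two-way analysis of variance gives independent mean squares estimating $\sigma^2$ and $\sigma^2+P\sigma_b^2$, on $(P-1)f$ and $f$ degrees of freedom. We call the first $\hat\sigma^2$ and their ratio $\hat\rho$, which we do not truncate at 1.

Let $a=\min_{0\le\rho\le1}V_1(\rho)\{z_1(\rho)+z_2\}^2$. The procedure uses an integer $f_0$ and margins $\gamma_f=O(1/f)$, defined in Appendix D.1.
\begin{enumerate}
\item Recruit blocks until the first $f\ge f_0$ at which the estimate from the $f+1$ totals satisfies $8\ell f\delta^2\ge a\hat\sigma^2$. Call this value $F$.
\item Recruit $F+1$ further blocks, and recompute $\hat\sigma^2$ and $\hat\rho$ from their totals alone.
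\item Add whole blocks, if necessary, until the total number of patients is at least
\[ \hat n=\hat\sigma^2V_1(\hat\rho)\{z_1(\hat\rho)+z_2+2\gamma_F\}^2/\delta^2 . \]
\item Estimate $\tau$ from all $N$ patients by generalised least squares with ratio $\hat\rho$. Reject $H_{0d}$ if
\[ \frac{\sqrt N(\hat\tau_d-\hat\tau_0)}{\hat\sigma\sqrt{V_d(\hat\rho)}}>z_1(\hat\rho)+\gamma_F . \]
\end{enumerate}

\begin{theorem}\label{t3}
(a) For every connected period-balanced design under block randomisation, and every $\delta>0$, this procedure is valid. At every parameter value it satisfies
\[ \E(N)\le n_*+C\ell, \]
where $C$ depends only on the design, $\alpha$ and $\beta$.

(b) For the AB/BA design with permuted blocks of length $\ell\le n$, assuming \eqref{cond} and $n$ sufficiently large,
\[ R\ge c\min(\ell,n^{2/3})-C, \]
where $c$ and $C$ do not depend on $\ell$ or $\delta$.
\end{theorem}

Part (a) also covers the scheme of Grayling et al.\ (2018), in which small groups of patients share a sequence, provided that every $K$ consecutive groups cover the sequences. Those authors use ``simple randomisation'' for a scheme that forces balance only at the interim analysis. This corresponds to one long block. By part (b), blocks that are a fixed fraction of the trial still incur a price of at least order $n^{2/3}$ in the AB/BA design.

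\section{Examples}

\subsection{Two-treatment trials}

For $\alpha=0.025$, Theorem \ref{t1} gives $R\sim1.19\,n^{2/3}$ at 80\% power and $R\sim1.31\,n^{2/3}$ at 90\% power. At 80\% power the leading term is about 26 patients for $n=100$, and 119 for $n=1000$. These figures are asymptotic and may be inaccurate at such sizes. The least favourable treatment difference is about $0.45\,n^{1/3}\delta$, which is roughly $2\delta$ when $n=100$.

For $D=2$, model \eqref{contr} is also the model of a two-arm parallel group trial. Theorems \ref{t1} and \ref{t3}(b) therefore hold for such trials, with $n$ their known-variance total size.

\subsection{The designs of Grayling, Mander and Wason}

Their main example, based on the TOMADO trial, has four treatments and was simulated with one Latin square. Under independent allocation its price is $n^{2/3}$ up to logarithmic factors. Using all 24 sequences would raise this to $n^{3/4}$, although $n_*$ would not change. Permuted blocks of four reduce it to at most a constant.

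Their other examples are the incomplete-block design $01,10,02,20,12,21$ and the extra-period design $011,100,010,101$. Both are connected and balanced for period, so Theorem \ref{t3}(a) applies, with both variance components unknown.

\section{Discussion}

Blinded re-estimation can match the known-variance design to within a bounded number of patients, but only with help from the randomisation. Under simple randomisation no choice of estimator, including one fitted by the EM algorithm, can achieve this uniformly in the treatment effects. There is no conflict with the good performance reported for the one-sample variance when the effects are of the size planned for. Its bias then corresponds to a bounded number of patients.

The procedure in Theorem \ref{t1} establishes that the bound is sharp, but we do not recommend it for routine use. It relies on the kurtosis of normal errors, and we have not computed how small $\delta$ must be for it to be valid. The block procedure has no such threshold, although we have not optimised its constant. Knowledge of block boundaries can reveal something about the size of the effects (Miller, Friede and Kieser, 2009), so only the block totals should be released to those who carry it out.

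Some questions remain. Theorem \ref{t2} leaves a factor $(\log n)^2$ open, and does not determine the exponent for designs outside its parts (b) and (c). For $D\ge3$, our lower bounds do not cover step-down tests that exceed the level in (V2) when other treatments are effective. Finally, we have assumed complete data and no carryover throughout.

\appendix

\section{Two lemmas for simple randomisation}

Appendices A--C concern complete-block designs under simple randomisation. Each $A_i$ acts orthogonally on $\mathbb S$, and $\E A_i=0$ there by period balance. The patient totals are independent of the $(A_i,Y_i)$, and their law does not involve $\tau$. In lower bounds we fix $\mu=0$ and the value of $\sigma^2+D\sigma_b^2$, so these totals amount to external randomisation.

Let $\Y$ be generated by all blinded data and external randomisation. With $\mathbf e_d$ the coordinate vectors, put
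\[ \mathbf v_d=\frac{\mathbf e_d-\mathbf e_0}{\sqrt2},\qquad Z_{k,d}=\frac1{\sqrt k}\sum_{i\le k}\langle A_i\mathbf v_d,\varepsilon_i\rangle,\qquad S_k=\sqrt k\,Z_{k,1}. \]
The vector $\sqrt k\,Z_k$ is a Gaussian random walk whose steps have Dunnett's correlation matrix $\Omega$. Write $e_m=m^{-1/2}\log m$, and $\|\cdot\|_k$ for the $L^k$ norm. Constants never depend on $\delta$ or on the procedure being bounded below.

Let $d_W$ be the Wasserstein distance, the largest difference in the expectation of a 1-Lipschitz function. For independent centred $\xi_i$ with total variance $B^2$, the mean central limit theorem (Goldstein, 2010) states that the law of $\sum\xi_i$ is within $B^{-2}\sum\E|\xi_i|^3$ of $N(0,B^2)$ in $d_W$.

\begin{lemma}\label{cn}
Let $s=|\tau|/\sigma\le1$ and $M_k=\E(S_k\mid\Y)$. Then $M_k$ is a sum of i.i.d.\ centred functions of $Y_1,\dots,Y_k$, each of variance at most $Cs^2$. For $m\ge2$,
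\[ \E\max_{k\le m}d_W\{\mathcal L(S_k-M_k\mid\Y),N(0,k)\}\le C(s^2\sqrt m+\log m). \]
\end{lemma}

\begin{proof}
Take $\mu=0$ and $\sigma=1$. The summands of $S_k$ are $\xi_i=\langle A_i\mathbf v_1,Y_i\rangle-\langle\mathbf v_1,\tau\rangle$, and they are independent given $\Y$. The conditional law of $A_i$ is its prior tilted by $\exp\langle A_i\tau,Y_i\rangle$. Differentiating along the tilt, and using $\E A_i=0$, gives $\|\E(A_i\mid Y_i)\|\le Cs|Y_i|$. Hence $|\E(\xi_i\mid Y_i)|\le Cs(1+|Y_i|^2)$, which proves the first claim.

The conditionally centred summands are bounded by $2|Y_i|$. So their sum is within $2\max_{i\le m}|Y_i|$ of $N(0,B_k^2)$ in $d_W$, where $B_k^2=\sum_{i\le k}\mathrm{Var}(\xi_i\mid Y_i)$. This maximum has expectation $O(\log m)$. Next,
\[ d_W\{N(0,B_k^2),N(0,k)\}\le|B_k^2-k|/\sqrt k. \]
The terms of $B_k^2$ are i.i.d., with mean $1-O(s^2)$ and bounded variance. Doob's inequality on each dyadic range of $k$ completes the proof.
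\end{proof}

\begin{lemma}\label{wald}
Let $T_{k,d}$ be the least squares $t$ statistic for $\tau_d-\tau_0$ from the first $k$ observations in \eqref{contr}. Uniformly in the parameters, with probability $1-O(1/m)$, simultaneously for all $k\ge m$ and all $d$,
\[ T_{k,d}=\{1+O(e_m)\}\,\omega\sqrt{k/n_*}\,\frac{\tau_d-\tau_0}{\delta}+Z_{k,d}+O(e_m). \]
\end{lemma}

\begin{proof}
With bars denoting averages, the information matrix is $k(I-\bar A^\top\bar A)/\sigma^2$, and
\[ \hat\tau-\tau=\sigma(I-\bar A^\top\bar A)^{-1}\Big(k^{-1}\sum_{i\le k}A_i^\top\varepsilon_i-\bar A^\top\bar\varepsilon\Big). \]
With probability $1-O(k^{-2})$, each of $\bar A$, $\bar\varepsilon$, $k^{-1}\sum A_i^\top\varepsilon_i$ and the relative error of the residual mean square is $O\{(k^{-1}\log k)^{1/2}\}$. Substitute, and sum the exceptional probabilities over $k\ge m$.
\end{proof}

\section{Lower bounds}

\subsection{A constraint on every valid procedure}

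For standard normal $Z$, define
\[ h(x,w)=\E\min\{\exp(w+\omega\sqrt xZ-\omega^2x/2),\lambda\},\qquad h(x)=h(x,0). \]
For $x>0$ we have $h(x)=\Phi(t-\omega\sqrt x)+\lambda\Phi(-t)$, where $t=\log\lambda/(\omega\sqrt x)+\omega\sqrt x/2$. Since $\log\lambda=\omega(z_1-z_2)/2\ge0$, this gives
\[ h(0)=1,\qquad h(1)=\beta+\lambda\alpha_*,\qquad \zeta:=-h'(1)=\omega\phi(z_2)/2, \]
\[ \log\{-h'(x)\}=\text{constant}-\frac{\log x}2-\frac{\omega^2x}8-\frac{(\log\lambda)^2}{2\omega^2x}. \]
The last expression is strictly concave in $\log x$, with derivative $-2q$ at $x=1$. Thus $h$ is concave up to some $x_0\in[0,1)$ and strictly convex beyond it, and $h''(1)=2q\zeta$.

The gap $\{h(x)-h(1)\}/\zeta+x-1$ between $h$ and its tangent is positive at $x=0$ by \eqref{cond}. It is therefore positive for all $x\neq1$. Let $G(x)$ be the minimum of this gap and 1, and let $x_+=2+h(1)/\zeta$. Then
\begin{equation}\label{gap}
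G(x)=q(x-1)^2+O(|x-1|^3),\qquad G(x)\ge c(x-1)^2\quad\text{on }[0,2x_+].
\end{equation}

Take any valid procedure and any integer $m\in[x_+n_*,2x_+n_*]$. Put $\nu=\min(N,m)$ and $X=\nu/n_*$. By the definitions of $G$ and $x_+$,
\begin{equation}\label{tan}
1\{N\le m\}\,h(X)\ge h(1)-\zeta(X-1)+\zeta G(X).
\end{equation}
Consider a parameter with $\tau_1=\tau_0$, and the alternative $\tau+\delta\mathbf v_1/\sqrt2$, at which $\tau_1-\tau_0=\delta$. The likelihood ratio of the unblinded data is
\[ L_k=\exp\{\omega S_k/\sqrt{n_*}-\omega^2k/(2n_*)\}. \]
For any test, the type-II error probability plus $\lambda$ times the type-I error probability is at least $\E\{\min(L_N,\lambda);N\le m\}$. So (V2) and (V3) give, under the null parameter,
\begin{equation}\label{np}
h(1)\ge\E\{\min(L_N,\lambda);\,N\le m\}.
\end{equation}
Note that \eqref{tan} and \eqref{np} hold for block randomisation as well.

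\begin{lemma}\label{con}
If $\tau_1=\tau_0$, $s=|\tau|/\sigma\le1$ and $n_*\ge2$, then $\E X-1\ge-C(s^2+e_{n_*})$. If $\tau=0$, then $\E X-1\ge\E G(X)-Ce_{n_*}$.
\end{lemma}

\begin{proof}
Let $W=\omega M_\nu/\sqrt{n_*}$. Optional stopping gives $\E W=0$ and $\E W^2\le Cs^2$. The map $y\mapsto\min(e^y,\lambda)$ is $\lambda$-Lipschitz, and $N$ is $\Y$-measurable. Conditioning on $\Y$ in \eqref{np} and applying Lemma \ref{cn} therefore gives
\[ h(1)\ge\E\{h(X,W);N\le m\}-C(s^2+e_{n_*}). \]
The function $h(x,w)$ is smooth near $(1,0)$ and is $\lambda$-Lipschitz in $w$. With $a_0=\partial_wh(1,0)$, it follows that
\[ 1\{N\le m\}h(X,W)\ge1\{N\le m\}h(X)+a_0W-C|W|(|X-1|+|W|). \]
On $\{N>m\}$ this holds because $X\ge2$. Taking expectations and using \eqref{tan},
\[ \E X-1\ge\E G(X)-Cs\|X-1\|_2-C(s^2+e_{n_*}). \]
This is the second claim when $s=0$. The first follows from \eqref{gap} on completing the square.
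\end{proof}

\subsection{Effects that resemble noise}

Scale so that $\sigma_+=1$. Let $u\in\mathbb S$ be a unit vector for which $Au$ has covariance $I/p$. Put $r=4$ if all third moments of $Au$ vanish, and $r=3$ otherwise. Let $\Pp_s$ denote the parameter
\[ \tau=su,\qquad\sigma^2=1-s^2/p, \]
which belongs to $\mathcal P$ for small real $s$. The density of $Y_i$ under $\Pp_s$, relative to $\Pp_0$, is
\[ \psi_s(y)=(1-s^2/p)^{-p/2}\,\E_A\exp\left\{\frac{|y|^2}2-\frac{|y|^2-2s\langle y,Au\rangle+s^2}{2(1-s^2/p)}\right\}. \]
For small complex $s$ this is bounded in modulus by $C\exp(|y|^2/10)$. So $s\mapsto\psi_s$ is analytic with values in $L^4(\Pp_0)$, and $\E_0\psi_s=1$. Moreover,
\[ \E_0\{\psi_s(Y)e^{\langle t,Y\rangle-|t|^2/2}\}=e^{-s^2|t|^2/(2p)}\,\E e^{s\langle t,Au\rangle}=1+O(s^r). \]
By uniqueness of Laplace transforms, the Taylor coefficients of $\psi_s$ of orders $1,\dots,r-1$ vanish. Hence
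\begin{equation}\label{psi}
\|\psi_s-1\|_4\le C|s|^r .
\end{equation}
For $D=2$ the transform is $e^{-s^2t^2/2}\cosh(st)=1-s^4t^4/12+O(s^6)$. So $\psi_s=1-s^4\mathrm{He}_4/12+O(s^6)$, where $\mathrm{He}_j$ is the $j$th Hermite polynomial, and $\|\psi_s-1\|_2^2\sim s^8/6$.

In the rest of this appendix, fix a valid procedure with worst-case excess at most $nb$, where $b\ge0$. Take $m=\lceil x_+n\rceil$, and now write $X=\nu/n$ under every $\Pp_s$. Since $n_*=n(1-s^2/p)$ under $\Pp_s$,
\begin{equation}\label{exc}
\E_sX-1\le b-s^2/p .
\end{equation}

\subsection{The lower bound in Theorem \ref{t1}}

We may assume $b=O(n^{-1/3})$. Then Lemma \ref{con}, \eqref{gap} and \eqref{exc} at $s=0$ give $\|X-1\|_2=O(n^{-1/6})$ under $\Pp_0$.

Take $s^2=\theta=(6q/n)^{1/3}$, and let $\Lambda_k=\prod_{i\le k}\psi_s(Y_i)$. As $n\theta^4\to0$, we have $\max_{k\le m}\E_0|\Lambda_k^2-1|\to0$. Also $\E_0\nu\sim n$, so
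\[ \E_0(\Lambda_\nu-1)^2=\|\psi_s-1\|_2^2\ \E_0\sum_{i\le\nu}\Lambda_{i-1}^2\sim n\theta^4/6 . \]
By \eqref{psi}, $\|\Lambda_k\|_4$ is bounded for $k\le m$. Burkholder's inequality then gives $\|\Lambda_\nu-1\|_4\le C\sqrt n\,\theta^2=O(n^{-1/6})$.

Fix a small $\eta>0$, and put $v_\eta=\E_0\{(X-1)^2;|X-1|\le\eta\}$. In the identity
\[ \E_sX-\E_0X=\E_0\{(X-1)(\Lambda_\nu-1)\}, \]
the event $|X-1|>\eta$ contributes at most
\[ \|X-1\|_2\,\|\Lambda_\nu-1\|_4\,\Pp_0(|X-1|>\eta)^{1/4}=o(n^{-1/3}) \]
in absolute value. Apply Cauchy--Schwarz on the complement, and use \eqref{exc}, Lemma \ref{con} and \eqref{gap}. This gives
\begin{align*}
b&\ge\theta+(q-C\eta)v_\eta-(v_\eta n\theta^4/6)^{1/2}-o(n^{-1/3})\\
&\ge\theta-\frac{n\theta^4}{24(q-C\eta)}-o(n^{-1/3}).
\end{align*}
Since $n\theta^4/(24q)=\theta/4$ and $\eta$ is arbitrary, $\liminf R/n^{2/3}\ge\frac34(6q)^{1/3}$. \qed

\subsection{The lower bounds in Theorem \ref{t2}}

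For part (a), take $u$ proportional to $\mathbf e_2-D^{-1}\mathbf 1$. Treatment 2 occurs in a uniformly distributed period, so $Au$ has covariance $I/p$ and $r\ge3$. For part (c), take $u=(\mathbf e_2-\mathbf e_3)/\sqrt2$. Then $Au$ has covariance $I/p$ and a symmetric law, so $r=4$. In both cases $u_1=u_0$, so Lemma \ref{con} applies under every $\Pp_s$.

Put $f(s)=\E_sX-1$ and $b'=b+Ce_n$. Lemma \ref{con} and \eqref{exc} give, for small real $s$,
\begin{equation}\label{sand}
-Cs^2-b'\le f(s)\le b'-s^2/p .
\end{equation}
The formula $f(s)=\E_0\{X\prod_{i\le m}\psi_s(Y_i)\}-1$ extends $f$ analytically to small complex $s$. By \eqref{psi}, $f(s)-f(0)$ vanishes to order at least three at zero. By Cauchy--Schwarz,
\[ |f(s)|\le C(1+C|s|^{2r})^{m/2}\le C\qquad\text{for }|s|\le t_1:=n^{-1/(2r)} . \]

Let $t_0=t_1/\log n$. We claim that $b'\ge ct_0^2$, and in proving this may assume $b'\le t_0^2$. Consider $g(s)=f(s)/(s+\mathrm it_0)^2$ on the upper half-disc of radius $t_1$. It is bounded by $C$ on the diameter, by \eqref{sand}, and by $Cn$ on the arc. The harmonic measure of the arc at $s$ is at most $C|s|/t_1$. The maximum principle for the subharmonic function $\log|g|$ therefore gives $|g(s)|\le Cn^{C/\log n}\le C$ when $|s|\le t_0$.

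Since $f$ is real on the real axis, it follows that $|f|\le Ct_0^2$ on the whole disc $|s|\le t_0$. Schwarz's lemma now gives $|f(\eta t_0)-f(0)|\le C\eta^3t_0^2$ for $0<\eta<1$. But \eqref{sand} gives
\[ f(0)-f(\eta t_0)\ge\eta^2t_0^2/p-2b'. \]
A sufficiently small fixed $\eta$ proves the claim. As $e_n=o(t_0^2)$, we conclude that $nb\ge cn^{1-1/r}/(\log n)^2$. \qed

\section{Upper bounds following simple randomisation}

\subsection{Moment estimators}

Let $\theta_+<1$ be the largest signal fraction on $\mathcal P$, and put $\bar\sigma^2=\sigma_L^2\{1-\min(\theta,\theta_+)\}$. Then $\bar\sigma\ge\sigma$ always, with equality on $\mathcal P$.

\begin{lemma}\label{est}
There is a blinded estimator $\hat\sigma^2$ based on $m$ patients such that, for each fixed $k$ and uniformly over all parameters,
\[ \|\hat\sigma^2/\bar\sigma^2-1\|_k=O(\epsilon_m). \]
Here $\epsilon_m=m^{-1/4}$ for any complete-block design, and $\epsilon_m=m^{-1/3}$ for a single Latin square with $D\ge3$.
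\end{lemma}

\begin{proof}
The variables $(Y_i-\mu)/\sigma_L$ are uniformly sub-Gaussian. So their sample moments have errors $O(m^{-1/2})$ in every $L^k$. We take $\hat\sigma^2=\hat\sigma_L^2(1-\hat\theta)$, with $\hat\theta$ truncated to $[0,\theta_+]$, and it remains to construct $\hat\theta$. Since $\hat\theta$ is bounded, we may discard the event that some sample moment errs by more than a small constant. That event has probability smaller than any power of $1/m$.

Let $\Gamma=\E\{(A\tau)(A\tau)^\top\}$, let $\Gamma_0$ be its trace-free part, and let $\Xi=\E(A\tau)^{\otimes3}$. Then $\Gamma_0$ is also the trace-free part of $\Sigma=\mathrm{Cov}(Y)$, and $\Xi$ is the third central moment of $Y$. Norms of matrices and tensors are Euclidean unless stated otherwise. The quantity
\[ \kappa_4=\E|Y-\mu|^4-(\tr\Sigma)^2-2\tr\Sigma^2 \]
is a contraction of the fourth cumulant, so it is unaffected by Gaussian noise. As $|A\tau|=|\tau|$, it equals $-2\tr\Gamma^2$. Hence
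\[ \theta^2=-(\kappa_4/2+\|\Gamma_0\|^2)/(p\sigma_L^4). \]
Substituting sample moments, and taking the square root of the positive part, gives the rate $m^{-1/4}$.

For a Latin square we prove that, for all $\tau,\tau'\in\mathbb S$,
\begin{equation}\label{hold}
\big||\tau'|^2-|\tau|^2\big|\le C\left(\|\Gamma_0'-\Gamma_0\|+\|\Xi'-\Xi\|^{2/3}\right).
\end{equation}
Given this, choose $t\in\mathbb S$ with $|t|^2\le p$ whose $(\Gamma_0,\Xi)$ is closest to the standardised sample moments. Then $\hat\theta=|t|^2/p$ has the rate $m^{-1/3}$.

Index the $D$ sequences by $k$, and let $g_k=\sqrt D(\mathbf e_k-D^{-1}\mathbf 1)$ and $\Xi_*=D^{-1}\sum_kg_k^{\otimes3}$. We have $D^{-1}\sum g_kg_k^\top=I$ on $\mathbb S$, and $\langle g_k,g_l\rangle=D1\{k=l\}-1$. Expanding the square shows that, for any linear map $T$ on $\mathbb S$,
\begin{equation}\label{simp}
\|(T\otimes I\otimes I)\Xi_*\|^2=(D-2)\tr(TT^\top).
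\end{equation}
The $D$ vectors $A\tau$ sum to zero, so they can be written as $Bg_k$ for a linear map $B$. Thus $\Gamma=BB^\top$ and $\Xi=B^{\otimes3}\Xi_*$, and similarly for $\tau'$.

Suppose that $d=(|\tau'|^2-|\tau|^2)/p>0$. If $\|\Gamma_0'-\Gamma_0\|>d/2$, then \eqref{hold} is immediate. Otherwise $\Gamma'\succeq\Gamma+(d/2)I$, and the least eigenvalue $l$ of $\Gamma'$ is at least $d/2$. Put $Q=(\Gamma')^{-1/2}$. Then $QB'$ is orthogonal, whilst $QB$ is a contraction with $\tr(Q\Gamma Q)\le p-d/(2l)$. By \eqref{simp},
\[ \|Q^{\otimes3}\Xi'\|^2=(D-2)p,\qquad\|Q^{\otimes3}\Xi\|^2\le(D-2)\{p-d/(2l)\}. \]
So $\|Q^{\otimes3}(\Xi'-\Xi)\|\ge cd/l$. The operator norm of $Q^{\otimes3}$ is $l^{-3/2}$. Hence $\|\Xi'-\Xi\|\ge cd\,l^{1/2}\ge cd^{3/2}$, which proves \eqref{hold}.
\end{proof}

\subsection{The upper bounds in Theorem \ref{t2}}

Take a pilot of $m=\lfloor n_*(\sigma_-)/4\rfloor$ patients, and compute $\hat\sigma$ as in Lemma \ref{est}. For constants $C_1,C_2$ to be chosen, put
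\[ N=\lceil\max\{2m,(1+C_2\epsilon_m)n_*(\hat\sigma)\}\rceil, \]
and reject $H_{0d}$ if $T_{N,d}>z_1+C_1\epsilon_m$. On $\mathcal P$ we have $\E N\le n_*+O(n\epsilon_m)$, so only validity needs proof.

Let $\bar N$ be the deterministic value of $N$ obtained by replacing $\hat\sigma$ with $\bar\sigma$. Put $w=(m/N)^{1/2}$ and $\bar w=(m/\bar N)^{1/2}$, both at most $2^{-1/2}$. Given the unblinded pilot data,
\begin{equation}\label{mix}
Z_N\sim N\{wZ_m,(1-w^2)\Omega\}.
\end{equation}
Replacing $w$ by $\bar w$ changes this law by at most $C|w-\bar w|(1+|Z_m|)$ in total variation, and makes the unconditional law $N(0,\Omega)$. Lemma \ref{est} gives $\|w-\bar w\|_2=O(\epsilon_m)$. So the law of $Z_N$ is within $C\epsilon_m$ of $N(0,\Omega)$, uniformly over all parameters. For large $m$, this $C$ does not depend on $C_1$ or $C_2$.

By Lemma \ref{wald}, the probabilities in (V1) and (V2) are at most their nominal values plus $(C-cC_1)\epsilon_m$. Choose $C_1$ to make this negative. For (V3), note that
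\[ N/n_*\ge(1+C_2\epsilon_m)\min(1,\hat\sigma^2/\bar\sigma^2), \]
and that the conditional density of $Z_{N,1}$ in \eqref{mix} is bounded. The type-II error probability is therefore at most $\beta+(C+CC_1-cC_2)\epsilon_m$. A large $C_2$ completes the proof.

If the allocations are visible, the same argument applies with the pilot's residual mean square, $\bar\sigma=\sigma$ and $\epsilon_m=e_m$. \qed

\subsection{The upper bound in Theorem \ref{t1}}

Condition on step 1, so that $m$ is fixed and of order $n$. Renumber the remaining patients, and let $N$ denote \eqref{rule}.

The standardised observations are uniformly sub-Gaussian and $|\hat\kappa|\le m$, so the delta method applies to moments, uniformly over all parameters. It shows that $\hat\sigma_L^2/\sigma_L^2$, $\hat\kappa$ and their product estimate $1$, $-2\theta^2$ and $-2\theta^2$ respectively. Each has bias $O(1/m)$, and error $O(m^{-1/2})$ in every $L^k$. Also $m\,\mathrm{Var}(\hat\kappa)\to24$ as $m\to\infty$ and $\theta\to0$. Note that $24/(16\theta_m^2m)=v$, which is of order $m^{-1/3}$.

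\medskip\noindent\emph{Validity.} Put $s=|\tau|/\sigma$. If $s>m^{-2/5}$, the drift term in Lemma \ref{wald} exceeds $m^{1/10}/2$ in absolute value. The critical value is bounded, and $Z_N$ is bounded in probability by \eqref{mix}. So the relevant error probability tends to zero uniformly.

Now let $s\le m^{-2/5}$. Then $U=\bar U$ except with probability $O(1/m)$, and
\[ \E\bar U=o(v),\qquad\E\bar U^2=v+o(v),\qquad\E|\bar U|^3=o(v). \]
In \eqref{mix} we have $w^2\le1/(1+\eta)$, so tail probabilities of $Z_N$ are Lipschitz in $Z_m$. Hence Lemma \ref{cn} gives, for any function $t$ of the blinded pilot data,
\[ \Pp(Z_N>t)=\E\Phi(-t)+O(m^{-2/5})=\E\Phi(-t)+o(v). \]
By Lemma \ref{wald} and a Taylor expansion, the type-I error-rate is at most
\begin{align*}
\E\Phi(-z_1-z_2\bar U/2-c_2)+o(v)&=\alpha-\phi(z_1)(c_2-z_1z_2^2v/8)+o(v)\\
&=\alpha-\phi(z_1)\eta v+o(v).
\end{align*}
Since $\sigma_L\ge\sigma$, we have $N/n_*\ge(\hat\sigma_L^2/\sigma_L^2)(1+U+c_1)$. The first factor can be replaced by 1 at a cost $O(m^{-1/2})$. The power is therefore at least
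\begin{align*}
&\E\Phi\big\{\omega(1+\bar U+c_1)^{1/2}-z_1-z_2\bar U/2-c_2\big\}-o(v)\\
&\qquad=1-\beta+\phi(z_2)\left(\frac{\omega c_1}2-\frac{\omega v}8-c_2-\frac{z_1^2z_2v}8\right)-o(v)\\
&\qquad=1-\beta+\phi(z_2)\eta v-o(v),
\end{align*}
where we used $4\omega q=\omega+z_1^2z_2+z_1z_2^2$. All remainders are uniform, so the procedure is valid for large $n$.

\medskip\noindent\emph{Sample size.} On $\mathcal P$, Lemma \ref{est} gives $|\tilde\sigma^2/\sigma^2-1|\le\eta$ except with probability $O(n^{-2})$. The conditional mean of $N$ is always $O(n^{4/3})$, so the exceptional event is negligible. Outside it, $m\ge(1-4\eta)n_*-1$ and $(1+\eta)m\le(1-\eta)n_*$. Thus
\[ N\le1+n_*\max(1-\eta,V),\qquad V=(\hat\sigma_L^2/\sigma^2)(1+U+c_1). \]
We have $\|V-\E V\|_6=O(m^{-1/6})$. Treating separately the cases in which $\E V$ is above and below $1-\eta/2$ gives
\[ \E\max(1-\eta,V)\le\max(1,\E V)+O(1/m). \]
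Finally,
\[ \E V-1=\frac{\theta-\theta^2/(2\theta_m)+c_1}{1-\theta}+O(m^{-2/3}). \]
The numerator is at most $\theta_m/2+c_1=\{3/4+O(\eta)\}\theta_m$, and is negative unless $\theta=O(\theta_m)$. Adding the $\lceil\sqrt n\,\rceil$ patients of step 1, the excess is at most $\{3/4+O(\eta)+o(1)\}(6q)^{1/3}n^{2/3}$. \qed

\section{Block randomisation}

\subsection{Proof of Theorem \ref{t3}(a)}

Let $\Pi=J/P$ and $W(\rho)=I-\Pi+\rho\Pi$. Let $\mathcal I(\rho)$ be the average of $A^\top W(\rho)A$ over the sequences, regarded as a quadratic form on $\mathbb S$. By connectedness it is positive definite for every $\rho\ge0$, and
\[ V_d(\rho)=(\mathbf e_d-\mathbf e_0)^\top\mathcal I(\rho)^{-1}(\mathbf e_d-\mathbf e_0). \]
The estimator is $\hat\tau=\mathcal I(\hat\rho)^{-1}N^{-1}\sum_iA_i^\top W(\hat\rho)\boldsymbol y_i$, with the sum projected onto $\mathbb S$.

By period balance, the projection of $\sum A_i^\top$ over any block is zero. So, for fixed allocations, $N$ and $\hat\rho$, the estimator is unbiased and uncorrelated with every block total. As $N$ and $\hat\rho$ are functions of the totals, it follows that conditionally on all totals and allocations,
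\[ \sqrt N(\hat\tau-\tau)\sim N\left\{0,\ \sigma^2\,\mathcal I(\hat\rho)^{-1}\mathcal I(\hat\rho^2/\rho)\,\mathcal I(\hat\rho)^{-1}\right\}. \]

Given $F=f$, the totals in step 2 are a fresh sample. So $u=\{\log(\hat\sigma^2/\sigma^2),\log(\hat\rho/\rho)\}$ has a law that depends only on $f$ and $P$, with $\E u=O(1/f)$ and $\E|u|^2=O(1/f)$. Let $T_d^\circ$ be the test statistic with $\tau_d-\tau_0$ subtracted from the estimated difference. Given the totals, $T^\circ$ is centred normal, with a covariance that depends only on $(\rho,u)$. With margin $\gamma$, the three conditional error probabilities in (V1)--(V3) are at most
\[ \Pp\{\max_dT_d^\circ>z_1(\hat\rho)+\gamma\},\qquad\Pp\{T_1^\circ>z_1(\hat\rho)+\gamma\},\qquad\Pp(T_1^\circ\le-z_2-\gamma). \]
The last bound uses $N\ge\hat n$.

Since $\hat\rho=\rho e^{u_2}$ and $\hat\rho^2/\rho=\rho e^{2u_2}$, these are smooth functions of $(\rho,u,\gamma)$, including at $\rho=0$. At $u=0$ and $\gamma=0$ they equal $\alpha$, $\alpha_*(\rho)$ and $\beta$. At $u=0$ their derivatives in $\gamma$ are at most $-c$ for $\rho,\gamma\in[0,1]$. Each is also bounded by its first-order Taylor polynomial in $u$ plus $C|u|^2$, for all $u$. Averaging over $u$, each is at most its nominal value plus $C/f-c\gamma$.

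Define $\gamma_f$ as the least $\gamma\ge0$ for which all three averages are at most nominal for every $\rho\in[0,1]$. We have shown that $\gamma_f\le C/f\le1$ for all $f$ beyond some $f_0$, which we take to be at least 5. This proves validity. For complete-block designs $T^\circ$ is multivariate $t$ on $(D-1)f$ degrees of freedom, so $\gamma_f$ is obtained from $t$ quantiles.

For the sample size, $\hat n/n_*$ is at most $Ce^{u_1}$, is smooth in $u$, and is $1+O(\gamma_f)$ at $u=0$. The same Taylor expansion gives
\[ \E\{\max(1/2,\hat n/n_*)\mid F\}\le1+C/F . \]
Put $f_*=a\sigma^2/(8\ell\delta^2)$, so that $8\ell f_*\le n_*\le C\ell f_*$. Let $\chi_f$ be the value of $\hat\sigma^2/\sigma^2$ in step 1 after $f+1$ blocks. It is a chi-squared variable divided by its $(P-1)f$ degrees of freedom, and $F$ is the first $f\ge f_0$ with $f\ge f_*\chi_f$.

Chernoff's bound gives $\Pp(\inf_{f\ge5}\chi_f<t)\le Ct^{5/2}$ and $\Pp(\chi_f>2)\le e^{-cf}$. The first implies $\E(f_*/F)\le\E(1/\chi_F)\le C$. The second implies $\E(F-2f_*)_+\le C$. Steps 1 and 2 use $2\ell(F+1)$ patients, so
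\[ N\le\max(n_*/2,\hat n)+2\ell(F-2f_*)_++3\ell . \]
Taking expectations, $\E N\le n_*+Cn_*\E(1/F)+C\ell\le n_*+C\ell$. \qed

\subsection{Proof of Theorem \ref{t3}(b)}

Here $Y_i=a_i\tau+\sigma\varepsilon_i$, with $a_i=\pm1$ and $\tau$ regarded as a scalar. Scale so that $\sigma_+=1$, and define $b$, $m$ and $X=\nu/n$ as in Appendix B.2. We first sharpen Lemma \ref{con} at $\tau=0$, $\sigma=1$, to
\begin{equation}\label{sharp}
\E_0X-1\ge c\,\E_0(X-1)^2-C/n .
\end{equation}

At this parameter the $Y_i$ are independent of the allocations, and $S_k=\sum_{i\le k}a_iY_i$. Let $a'$ be an independent copy of $a$, and put $O_k=\sum_{i\le k}a_ia_i'$. Given $a$, this is a difference of two sums, each made up of samples drawn without replacement from independent blocks of $a'$. Convex moments of such samples are at most those for sampling with replacement (Hoeffding, 1963, Theorem 4). Hence $\|O_k\|_6\le C\sqrt k$, uniformly in $\ell$.

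Define
\[ Q_{j,k}=\E\{k^{j/2}\mathrm{He}_j(S_k/\sqrt k)\mid\Y\}/\sqrt{j!}. \]
For each $j$ this is a martingale in $k$ for the blinded data, being an average of martingales over $a$. It vanishes for odd $j$, by the symmetry $a\mapsto-a$. For fixed $k$ these variables are orthogonal, with $\E Q_{j,k}^2=\E O_k^j$. With $x=k/n$, the Hermite expansion of $\min(L_k,\lambda)$ gives
\[ F_k:=\E\{\min(L_k,\lambda)\mid\Y\}=h(x)+\sum_{j=2,4,\dots}\pi_j(x)k^{-j/2}Q_{j,k},\qquad\sum_j\pi_j(x)^2\le\lambda^2 . \]

Fix a small $\eta>0$, and consider $\eta n\le k\le m$. The terms with $j\ge6$ have total second moment at most $\lambda^2\E(O_k/k)^6\le Ck^{-3}$. Summing over $k$ shows that their maximum has $L^2$ norm $O(1/n)$. The same holds for the term $j=4$, by Doob's inequality. Thus
\[ F_k\ge h(x)+g(x)Q_{2,k}/n-E_*,\qquad E_*\ge0,\quad\E E_*\le C_\eta/n, \]
where $g(x)=\pi_2(x)/x$ is Lipschitz on this range.

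For $k<\eta n$, use $\min(e^t,\lambda)\ge1-|t|$ and $\E(S_k^2\mid\Y)=k+\sqrt2Q_{2,k}$. These give
\[ F_k\ge h(x)-C\sqrt\eta-C_\eta|Q_{2,k}|/n . \]
Choose $\eta$ so small that $C\sqrt\eta\le\zeta G(x)/2$ for $x<\eta$.

Write $Q=Q_{2,\nu}$. We have $|X-1|\ge1/2$ when $\nu<\eta n$ or $N>m$. So in all cases \eqref{tan} gives
\[ 1\{N\le m\}F_\nu\ge h(1)-\zeta(X-1)+\frac\zeta2G(X)+\frac{g(1)Q-C|X-1||Q|}n-E_* . \]
Optional stopping gives $\E Q=0$ and $\E Q^2\le Cn$. Now \eqref{np}, \eqref{gap} and Cauchy--Schwarz yield \eqref{sharp}.

Next consider the parameter $\tau^2=\theta$, $\sigma^2=1-\theta$. Let $\chi_\ell^2$ be the chi-squared divergence of the blinded law of one block from its law under $\Pp_0$. A Gaussian integral gives
\[ 1+\chi_\ell^2=(1-\theta^2)^{-\ell/2}\,\E\exp\left(\frac{\theta O_\ell-\ell\theta^2}{1-\theta^2}\right). \]
Given $a$, the variable $O_\ell$ is twice the sum of $\ell/2$ entries of $a'$. Reveal these one at a time. The $i$th increment of the resulting martingale for $O_\ell$ has range $2\ell/(\ell-i)$, so Hoeffding's lemma gives
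\[ \log\E e^{tO_\ell}\le\frac{t^2}2\sum_{i\le\ell/2}\frac{\ell^2}{(\ell-i)^2}\le t^2(\ell/2+2). \]
The terms of order $\ell\theta^2$ cancel, leaving $\log(1+\chi_\ell^2)\le2\theta^2+C\ell\theta^4$.

Take $\theta=\eta'\min(\ell/n,n^{-1/3})$ for a small $\eta'>0$. The first $m$ patients lie in at most $Cn/\ell$ independent blocks. Their divergence is therefore at most $C(n\theta^2/\ell+n\theta^4)\le C\eta'\theta$. Combining \eqref{exc}, Cauchy--Schwarz and \eqref{sharp},
\[ b\ge\theta+c\|X-1\|_2^2-(C\eta'\theta)^{1/2}\|X-1\|_2-C/n\ge\theta/2-C/n \]
when $\eta'$ is small enough. The argument uses only that $nb$ bounds the excess, and not the sign of $b$. Multiplying by $n$ proves the result. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bandeira, A. S., Niles-Weed, J. and Rigollet, P. (2020). Optimal rates of estimation for multi-reference alignment. \emph{Mathematical Statistics and Learning} 2, 25--75.
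\item Chapman, D. G. and Robbins, H. (1951). Minimum variance estimation without regularity assumptions. \emph{Annals of Mathematical Statistics} 22, 581--586.
\item Derumigny, A. and Schmidt-Hieber, J. (2023). On lower bounds for the bias-variance trade-off. \emph{Annals of Statistics} 51, 1510--1533.
\item Dunnett, C. W. (1955). A multiple comparison procedure for comparing several treatments with a control. \emph{Journal of the American Statistical Association} 50, 1096--1121.
\item Friede, T. and Kieser, M. (2002). On the inappropriateness of an EM algorithm based procedure for blinded sample size re-estimation. \emph{Statistics in Medicine} 21, 165--176.
\item Friede, T. and Kieser, M. (2013). Blinded sample size re-estimation in superiority and noninferiority trials: bias versus variance in variance estimation. \emph{Pharmaceutical Statistics} 12, 141--146.
\item Friede, T. and Miller, F. (2012). Blinded continuous monitoring of nuisance parameters in clinical trials. \emph{Journal of the Royal Statistical Society C} 61, 601--618.
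\item Glimm, E. and L\"auter, J. (2013). Some notes on blinded sample size re-estimation. arXiv:1301.4167.
\item Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Annals of Probability} 38, 1672--1689.
\item Golkowski, D., Friede, T. and Kieser, M. (2014). Blinded sample size re-estimation in crossover bioequivalence trials. \emph{Pharmaceutical Statistics} 13, 157--162.
\item Gould, A. L. and Shih, W. J. (1992). Sample size re-estimation without unblinding for normally distributed outcomes with unknown variance. \emph{Communications in Statistics: Theory and Methods} 21, 2833--2853.
\item Grayling, M. J., Mander, A. P. and Wason, J. M. S. (2018). Blinded and unblinded sample size re-estimation in crossover trials balanced for period. arXiv:1803.10130.
\item Hall, P. (1981). Asymptotic theory of triple sampling for sequential estimation of a mean. \emph{Annals of Statistics} 9, 1229--1238.
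\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.
\item Kieser, M. and Friede, T. (2003). Simple procedures for blinded sample size adjustment that do not affect the type I error rate. \emph{Statistics in Medicine} 22, 3571--3581.
\item Maeda, H., Hattori, S. and Friede, T. (2026). Blinded sample size re-estimation accounting for uncertainty in mid-trial estimation. arXiv:2602.03218.
\item Miller, F., Friede, T. and Kieser, M. (2009). Blinded assessment of treatment effects utilizing information about the randomization block length. \emph{Statistics in Medicine} 28, 1690--1706.
\item Simons, G. (1968). On the cost of not knowing the variance when making a fixed-width confidence interval for the mean. \emph{Annals of Mathematical Statistics} 39, 1946--1952.
\item Stein, C. (1945). A two-sample test for a linear hypothesis whose power is independent of the variance. \emph{Annals of Mathematical Statistics} 16, 243--258.
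\item Wittes, J. and Brittain, E. (1990). The role of internal pilot studies in increasing the efficiency of clinical trials. \emph{Statistics in Medicine} 9, 65--72.
\item Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics} 48, 1981--2007.
\item Xing, B. and Ganju, J. (2005). A method to estimate the variance of an endpoint from an on-going blinded trial. \emph{Statistics in Medicine} 24, 1807--1814.
\item Xu, L.-H. and Friede, T. (2025). A note on blinded continuous monitoring for continuous outcomes. arXiv:2507.22202.
\item Xu, L.-H., Li, L. and Friede, T. (2026). A unified framework for robust blinded sample size re-estimation based on nuisance parameters. arXiv:2611.10957.
\end{list}

\end{document}
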